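\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body=16cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large A Short Proof of the Bismut-Elworthy-Li Formula\\[3pt]
for Singular SDE's with Fractional Noise}

\bigskip
{\large Abstract}
\end{center}

We give a short, self-contained proof of the Bismut-Elworthy-Li formula of
Amine, Coffie, Harang and Proske for stochastic differential equations (SDE's)
with singular drift and additive fractional Brownian noise. It applies to
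every bounded measurable drift and every Hurst parameter $H<1/2$, and it
includes the construction of the strong solution and of its Sobolev
derivative.

The method combines Girsanov's theorem with elementary facts about ordinary
differential equations. It needs no local times, Malliavin derivatives or
sewing lemmas.

\bigskip
\emph{keywords}: Bismut-Elworthy-Li formula, singular SDEs, fractional
Brownian motion, Girsanov's theorem, stochastic flows

\emph{Mathematics Subject Classification} (2020): 60H10, 60G22, 91G20.

\section{Introduction}

To hedge a claim with payoff $\Phi$, one has to know how its price
$E[\Phi(X_T^x)]$ responds to a change of the initial state $x$. This
sensitivity, the delta, is hard to simulate by finite differences when $\Phi$
is discontinuous. Fourni\'e et al.\ \cite{F} proposed to compute it from a
Bismut-Elworthy-Li (BEL) formula \cite{Bi,EL}, which has the form
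\[
\frac{\partial}{\partial x}E[\Phi(X_T^x)]=E[\Phi(X_T^x)\pi]^*.
\]
Here $*$ is transposition and the weight $\pi$ does not depend on $\Phi$.
Models with regime switching have discontinuous drifts, and volatility data
point to fractional noise with a small Hurst parameter \cite{GJR}. Both
features are present in the equation
\begin{equation}\label{SDE}
X_t^x=x+\int_0^t b(s,X_s^x)\,ds+B_t^H,\qquad 0\le t\le T,\quad x\in\R^d,
\end{equation}
where $B^H$ is a $d$-dimensional fractional Brownian motion.

A BEL formula for (\ref{SDE}) was found in \cite{MMNPZ} for $H=1/2$ and bounded
measurable $b$, and in \cite{FR} for fractional noise and differentiable $b$.
Amine, Coffie, Harang and Proske \cite[Theorem 6]{ACHP} obtained one under the
assumptions
\begin{equation}\label{old}
H<\frac1{2(d+2)},\qquad
b\in L^1(\R^d;L^\infty([0,T];\R^d))\cap L^\infty(\R^d;L^\infty([0,T];\R^d)).
\end{equation}
The difficulty is to show, for smooth approximations of $b$, that the
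solutions converge strongly and that their Jacobians stay bounded in $L^2$.
In \cite{ACHP} both facts are taken from Ba\~nos, Nilssen and Proske
\cite{BNP}. Their proofs use a local time calculus, local non-determinism,
shuffle identities and a compactness criterion from Malliavin calculus.

A second route is provided by Galeati and Gerencs\'er \cite{GG}, who construct
differentiable flows by means of stochastic sewing and Young differential
equations. Their results are much more general and already cover bounded
drifts for all $H<1/2$. For integrable drifts, see also the recent works
\cite{BLM}, based on sewing and rough paths, and \cite{GY}, based on Malliavin
compactness.

The purpose of this paper is to prove the formula of \cite{ACHP} directly,
without any result on singular SDE's. There are three steps.
\begin{enumerate}
\item Shifting $B^H$ by a hat function moves one of the values
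$B^H_{t_1},\dots,B^H_{t_m}$ and fixes the others. Such shifts remove all
derivatives at once from a term of the Picard series of the Jacobian. This
bounds the moments of the Jacobian in terms of $\|b\|_\infty$.
\item The bound holds along every adapted perturbation of $B^H$ with bounded
speed. Variation of constants turns it into one inequality that yields
existence, uniqueness and strong convergence of the approximations.
\item The weight $\pi$ is a bounded linear function of the Jacobian, so weak
convergence of the Jacobians suffices to pass to the limit.
\end{enumerate}
The argument needs only that $H<1/2$ and that $b$ is bounded. In view of
\cite{GG}, our contribution is the proof rather than this wider range.

Several ideas come from earlier work. Estimating iterated integrals of
derivatives of $b$ along the noise goes back to Davie \cite{D}, and was
combined with Picard series and Girsanov's theorem in \cite{MMNPZ,BNP}. The
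closest relative of our Lemma \ref{Gauss} is the pointwise bound of Gu and Yu
\cite[Section 2]{GY} on mixed derivatives of the joint density of $B^H$. It has
the same dependence on neighbouring time gaps and also uses the Hermite
generating function. We need only a cruder, integrated bound, which can be
proved without estimating densities or covariance matrices. Lemma \ref{Stab}
rests on the Alekseev-Gr\"obner formula \cite[Section I.14]{HNW}; the idea of
proving uniqueness by comparing a solution with a flow appears in \cite{S}.
Lemma \ref{Smooth} is Bismut's change of measure argument \cite{Bi}, with a
moving initial point as in \cite{T}.

Section 2 contains the BEL formula (Theorem \ref{Bismut}) and its proof.
Section 3 applies it to a volatility model. The Appendix verifies the classical
facts on fractional Brownian motion that we use.

\section{The Bismut-Elworthy-Li formula}

Fix $H\in(0,\frac12)$ and put $\alpha=\frac12-H$. Let $B$ be a $d$-dimensional
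Brownian motion on a complete probability space $(\Omega,\mathcal F,\mu)$. We
use the standard representation \cite[Section 5.1.3]{N}
\begin{equation}\label{kernel}
B_t^H=\int_0^tK_H(t,s)\,dB_s,\qquad
K_H(t,s)=c_Hs^{\alpha}\Big[t^{-\alpha}(t-s)^{-\alpha}
+\alpha\int_s^tu^{-\alpha-1}(u-s)^{-\alpha}du\Big],
\end{equation}
in which $B$ and $B^H$ generate the same augmented filtration. The constant
$c_H$ and a companion constant are
\[
c_H=\Big(\frac{2H}{(1-2H)\,\mathrm{Beta}(1-2H,H+\frac12)}\Big)^{1/2},\qquad
C_H=\frac1{c_H\Gamma(\frac12+H)\Gamma(\frac12-H)}.
\]
We write $\cP$ for the predictable $\sigma$-algebra. For a bounded open set
$U\subset\R^d$, we write $\cL$ for the space of square integrable,
$\cP\otimes\cB(U)$-measurable functions on $[0,T]\times\Omega\times U$, with
vector or matrix values.

Throughout, $b$ is a Borel function with $|b|\le M$. Constants denoted by $C$
depend only on $H,d,T,M$ and, where it occurs, the exponent $p$. Let $\cS$ be
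the set of smooth, compactly supported $g:[0,T]\times\R^d\to\R^d$ with
$|g|\le M$. For $g\in\cS$, equation (\ref{SDE}) with drift $g$ is solved path
by path as an ordinary differential equation, and we call its solution
$X^{g,x}$. By truncation and mollification, choose $b_n\in\cS$ with $b_n\to b$
a.e., and set $X^{n,x}=X^{b_n,x}$.

The first theorem gives a meaning to the objects in the BEL formula. Its
content is known \cite{BNP,GG}, but we prove it below because it contains the
main difficulty.

\begin{theorem}\label{Strong}
For every $x$, equation (\ref{SDE}) has a unique strong solution $X^x$, and
$X^x_t(\omega)$ can be chosen $\cP\otimes\cB(\R^d)$-measurable. For every
bounded open $U$ we have $X\in L^2([0,T]\times\Omega,\cP;W^{1,2}(U))$, and
\[
X^n_T\to X_T\ \text{ in }L^2(\Omega\times U),\qquad
\partial_xX^n\to\partial_xX\ \text{ weakly in }\cL .
\]
\end{theorem}

We begin with the change of measure. Define, componentwise,
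\[
\cR v(s)=C_H\,s^{-\alpha}\int_0^s(s-r)^{\alpha-1}r^{\alpha}v_r\,dr,
\]
and for a bounded predictable $\R^d$-valued process $v$ put
\[
Z(v)=\exp\Big(\int_0^T\cR v(s)\cdot dB_s-\frac12\int_0^T|\cR v(s)|^2ds\Big).
\]
Call a process $Y$ \emph{admissible}, with starting point $x\in\R^d$, if
$Y_t=x+\int_0^tv_s\,ds+B_t^H$ for a predictable $v$ with $|v|\le M$.
Equivalently, $Y$ is adapted, $Y_0=x$, and $Y-B^H$ is a.s.\ $M$-Lipschitz. The
next lemma is classical (cf.\ \cite{NO}) and is proved in the Appendix.

\begin{lemma}\label{Girsanov}
\begin{itemize}
\item[(i)] $\cR$ is bounded on $L^2([0,T])$ and on $L^\infty([0,T])$, and
$\|\cR1_{(\theta,\theta+\delta]}\|_{L^2}\le C\delta^{1-H}$.
\item[(ii)] If $v$ is bounded and predictable, then $B^H-\int_0^\cdot v_s\,ds$
is a fractional Brownian motion under the probability measure $Z(v)\mu$.
\item[(iii)] If $Y$ is admissible and starts at $x$, then
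$E[F(Y)]\le C\,E[F(x+B^H)^2]^{1/2}$ for every Borel function $F\ge0$ on
$C([0,T];\R^d)$.
\end{itemize}
\end{lemma}

The smoothing effect of the noise enters through the following estimate.

\begin{lemma}\label{Gauss}
Let $0\le t_0<t_1<\dots<t_{m+1}\le T$ and $\delta_j=t_j-t_{j-1}$. For
$f_1,\dots,f_m\in C_c^\infty(\R^d)$ with $|f_j|\le M$ and
$i_1,\dots,i_m\in\{1,\dots,d\}$,
\[
\Big|E\prod_{j=1}^m\partial_{i_j}f_j(B^H_{t_j})\Big|
\le C^m\sqrt{m!}\,\prod_{j=1}^m\big(\delta_j^{-H}+\delta_{j+1}^{-H}\big).
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and set
\[
v_j=\big(\delta_j^{-1}1_{(t_{j-1},t_j]}-\delta_{j+1}^{-1}1_{(t_j,t_{j+1}]}\big)e_{i_j},
\qquad h_j=\cR v_j .
\]
The hat function $\int_0^\cdot v_j$ equals $e_{i_j}$ at $t_j$ and vanishes at
every other $t_k$. With $Z_\eps=Z(\sum_j\eps_jv_j)$ for $\eps\in\R^m$, Lemma
\ref{Girsanov}(ii) therefore gives
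\[
E\prod_jf_j(B^H_{t_j}+\eps_je_{i_j})=E\Big[Z_\eps\prod_jf_j(B^H_{t_j})\Big].
\]
Since the $h_j$ are deterministic, $\eps\mapsto Z_\eps$ is smooth with values in
$L^2(\Omega)$. Applying $\partial_{\eps_1}\cdots\partial_{\eps_m}$ at $0$, we get
\[
E\prod_j\partial_{i_j}f_j(B^H_{t_j})=E\Big[W\prod_jf_j(B^H_{t_j})\Big],\qquad
W=\partial_{\eps_1}\cdots\partial_{\eps_m}Z_\eps\big|_{\eps=0}.
\]
The right-hand side is at most $M^mE[W^2]^{1/2}$ in absolute value. Now
$E[Z_\eps Z_\eta]=\exp\sum_{j,k}\eps_j\eta_k\langle h_j,h_k\rangle_{L^2}$, and
$E[W^2]$ is the coefficient of $\eps_1\cdots\eps_m\eta_1\cdots\eta_m$ in this
function. Summing over the permutations $\sigma$ of $\{1,\dots,m\}$, we find
\[
E[W^2]=\sum_\sigma\prod_j\langle h_j,h_{\sigma(j)}\rangle_{L^2}
\le m!\prod_j\|h_j\|_{L^2}^2 .
\]
Finally, $\|h_j\|_{L^2}\le C(\delta_j^{-H}+\delta_{j+1}^{-H})$ by Lemma
\ref{Girsanov}(i).
\end{proof}

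For $g\in\cS$ and a continuous path $y$, let $J^g_{s,t}(y)$, $s\le t$, be the
solution of the linear equation
\[
\partial_tJ_{s,t}=Dg(t,y_t)J_{s,t},\qquad J_{s,s}=I,
\]
where $Dg$ is the spatial derivative. In particular
$\partial_xX^{g,x}_t=J^g_{0,t}(X^{g,x})$.

\begin{lemma}\label{Jacobian}
For $p\ge1$, $g\in\cS$, admissible $Y$ and $0\le s\le t\le T$, we have
$E\|J^g_{s,t}(Y)\|^p\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{Girsanov}(iii) it suffices to treat $Y=x+B^H$ and even integers
$p$. The $p$-th powers of the entries of $J^g_{s,t}(Y)$ are among the entries
of the Kronecker power $P_t=J^g_{s,t}(Y)^{\otimes p}$. So it is enough to bound
the entries of $E[P_t]$.

The matrix $P_t$ again solves a linear equation, $\dot P_t=A_tP_t$, with
\[
A_t=\sum_{k=1}^pI^{\otimes(k-1)}\otimes Dg(t,x+B^H_t)\otimes I^{\otimes(p-k)}.
\]
As $A$ is bounded, its Picard series converges uniformly in $\omega$, and
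\[
E[P_t]=I^{\otimes p}+\sum_{m\ge1}\int_{s<t_1<\dots<t_m<t}
E[A_{t_m}\cdots A_{t_1}]\,dt_1\cdots dt_m .
\]
Each entry of $A_{t_m}\cdots A_{t_1}$ is a sum of at most $(pd^p)^m$ products
$\prod_j\partial_{i_j}g^{(l_j)}(t_j,x+B^H_{t_j})$. Apply Lemma \ref{Gauss} to
each of them, with $t_0=s$ and $t_{m+1}=t$. Multiplying out
$\prod_{j=1}^m(\delta_j^{-H}+\delta_{j+1}^{-H})$ gives $2^m$ terms
$\prod_{j=1}^{m+1}\delta_j^{-k_jH}$, where $k_j\in\{0,1,2\}$ and
$\sum_jk_j=m$. Since $2H<1$, Dirichlet's integral formula yields
\[
\int_{s<t_1<\dots<t_m<t}\ \prod_{j=1}^{m+1}\delta_j^{-k_jH}\,dt_1\cdots dt_m
=\frac{(t-s)^{(1-H)m}\prod_{j=1}^{m+1}\Gamma(1-k_jH)}{\Gamma(1+(1-H)m)} .
\]
Hence every entry of $E[P_t]$ is bounded in absolute value by
\[
1+\sum_{m\ge1}\frac{C^m\sqrt{m!}}{\Gamma(1+(1-H)m)} .
\]
This series converges by Stirling's formula, because $1-H>\frac12$.
\end{proof}

We measure the distance between drifts with the seminorm
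\[
\rho_x(f)=\Big(E\int_0^T|f(s,x+B^H_s)|^8ds\Big)^{1/8}.
\]
Since $B_s^H$ has a density for $s>0$, we have $\rho_x(b-b_n)\to0$ for every
$x$. Also $\rho_x(b-b_n)\le C$. If $Y$ is admissible and starts at $x$, Lemma
\ref{Girsanov}(iii) shows that
\begin{equation}\label{rho}
\|f(\cdot,Y)\|_{L^4([0,T]\times\Omega)}\le C\rho_x(f).
\end{equation}

\begin{lemma}\label{Stab}
Let $Y$ be a strong solution of (\ref{SDE}), starting at $x$, with a Borel
drift $f$ in place of $b$, where $|f|\le M$. Then for all $g\in\cS$ and
$t\le T$,
\[
\|Y_t-X^{g,x}_t\|_{L^2(\Omega)}\le C\rho_x(f-g).
\]
\end{lemma}

\begin{proof}
Fix $\omega$, and let $\psi_{s,t}(z)$ be the flow of $\dot z_t=g(t,z_t+B^H_t)$.
It is $C^1$ in $(s,t,z)$, and
$\partial_s\psi_{s,t}(z)=-D\psi_{s,t}(z)\,g(s,z+B^H_s)$. Put $y=Y-B^H$. The
Lipschitz function $s\mapsto\psi_{s,t}(y_s)$ equals $X^{g,x}_t-B^H_t$ at $s=0$
and $Y_t-B^H_t$ at $s=t$. Integrating its derivative gives
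\[
Y_t-X^{g,x}_t=\int_0^tD\psi_{s,t}(y_s)\,(f-g)(s,Y_s)\,ds .
\]
For fixed $s$, let $Y^{(s)}_r=Y_r$ for $r\le s$ and
$Y^{(s)}_r=\psi_{s,r}(y_s)+B^H_r$ for $r>s$. This process has drift $f$ up to
time $s$ and drift $g$ afterwards, so it is admissible. Moreover
$D\psi_{s,t}(y_s)=J^g_{s,t}(Y^{(s)})$, which is bounded in $L^4(\Omega)$ by
Lemma \ref{Jacobian}. H\"older's inequality and (\ref{rho}) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Strong}]
\emph{Uniqueness.} By Lemma \ref{Stab}, any strong solution at time $t$ is the
$L^2(\Omega)$-limit of $X_t^{n,x}$.

\emph{Existence.} The same lemma gives
$\|X^{k,x}_t-X^{n,x}_t\|_{L^2(\Omega)}\le C\rho_x(b_k-b_n)$. Let $n_k(x)$ be the
least $n$ with $\rho_x(b-b_n)\le2^{-k}$; it is a Borel function of $x$. Define
$X^x_t=\lim_kX_t^{n_k(x),x}$ where the limit exists, and $X_t^x=0$ elsewhere.
Then $X$ is $\cP\otimes\cB(\R^d)$-measurable. For each $x$, almost surely, the
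limit exists for all rational $t$. It is then uniform in $t$, because the paths
$X^{n,x}-B^H$ are $M$-Lipschitz. Hence $X^x$ is admissible, and by Fatou's lemma
\begin{equation}\label{rate}
\sup_{t\le T}\|X^x_t-X^{n,x}_t\|_{L^2(\Omega)}\le C\rho_x(b-b_n).
\end{equation}
Inserting $b_k(\cdot,X^x)$ and $b_k(\cdot,X^{n,x})$, and using (\ref{rho}) and
(\ref{rate}), we obtain
\[
\|b(\cdot,X^x)-b_n(\cdot,X^{n,x})\|_{L^2([0,T]\times\Omega)}
\le C\big(\rho_x(b-b_k)+\|Db_k\|_\infty\,\rho_x(b-b_n)+\rho_x(b_k-b_n)\big).
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that the left-hand side tends
to $0$. So we may pass to the limit in the equation for $X^{n,x}$, and $X^x$
solves (\ref{SDE}).

\emph{Differentiability.} By (\ref{rate}) and dominated convergence,
$X^n\to X$ in $\cL$ and $X^n_T\to X_T$ in $L^2(\Omega\times U)$. By Lemma
\ref{Jacobian}, the sequence $X^n$ is bounded in the Hilbert space
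$L^2([0,T]\times\Omega,\cP;W^{1,2}(U))$. Its only possible weak limit point is
$X$. Thus $X$ belongs to this space and $X^n$ converges weakly to $X$ in it.
\end{proof}

From now on, $a:[0,T]\to\R$ is a bounded Borel function with
$\int_0^Ta(s)\,ds=1$. For a square integrable predictable process $N$ with
values in $\R^{d\times d}$, define
\[
\Pi(N)=\int_0^T\big(\cR(aN)(s)\big)^*dB_s .
\]
By It\^o's isometry and Lemma \ref{Girsanov}(i),
\begin{equation}\label{Pi}
E|\Pi(N)|^2\le C\|a\|_\infty^2\,E\int_0^T\|N_s\|^2ds .
\end{equation}

\begin{lemma}\label{Smooth}
For $g\in\cS$ and $\Phi\in C_c^\infty(\R^d)$, we have
$\partial_xE[\Phi(X^{g,x}_T)]=E[\Phi(X^{g,x}_T)\,\Pi(\partial_xX^{g,x})]^*$.
\end{lemma}

\begin{proof}
We omit $g$ from the notation. Since $\partial_xX$ is continuous in $(t,x)$ and
bounded by a deterministic constant, $x\mapsto E[\Phi(X^x_T)]$ is $C^1$. Fix
$\xi\in\R^d$, and move the initial point from $x+\eps\xi$ to $x$ as time passes:
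\[
x^\eps_t=x+\eps\xi\int_t^Ta(s)\,ds,\qquad Y^\eps_t=X_t^{x^\eps_t},\qquad
v^\eps_t=a(t)\,(\partial_xX_t)^{x^\eps_t}\,\xi .
\]
Then $Y^\eps_T=X^x_T$. The chain rule for the $C^1$ map
$(t,x)\mapsto X^x_t-B^H_t$ gives
\[
Y^\eps_t=x+\eps\xi+\int_0^tg(s,Y^\eps_s)\,ds+\Big(B^H_t-\eps\int_0^tv^\eps_s\,ds\Big).
\]
The processes $v^\eps$ are predictable and uniformly bounded. By Lemma
\ref{Girsanov}(ii), the expression in brackets is a fractional Brownian motion
under $Z(\eps v^\eps)\mu$. The solution of an equation with drift $g$ is a
continuous function of its driving path, so
\[
E[\Phi(X_T^{x+\eps\xi})]=E[\Phi(X^x_T)\,Z(\eps v^\eps)].
\]
It remains to differentiate at $\eps=0$. Let $Z^\eps_s$ be the exponential
martingale with terminal value $Z(\eps v^\eps)$. Then
$E|Z^\eps_s-1|^2\le e^{c\eps^2}-1$, where $c$ is a bound for
$\|\cR v^\eps\|_{L^2}^2$, and $\cR v^\eps\to\cR v^0$ pointwise and boundedly.
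It\^o's isometry therefore shows that, in $L^2(\Omega)$,
\[
\frac{Z(\eps v^\eps)-1}{\eps}=\int_0^TZ^\eps_s\,\cR v^\eps(s)\cdot dB_s
\ \longrightarrow\ \int_0^T\cR v^0(s)\cdot dB_s=\xi\cdot\Pi(\partial_xX^x).\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}[Bismut-Elworthy-Li formula]\label{Bismut}
Let $H\in(0,\frac12)$, let $b$ be bounded and Borel, and let $X^x$ be the strong
solution of (\ref{SDE}). Let $U\subset\R^d$ be bounded and open, and let
$\Phi:\R^d\to\R$ be a Borel function with
$\Phi(X^\cdot_T)\in L^2(\Omega\times U,\mu\times dx)$. Let $a$ be a bounded Borel
function on $[0,T]$ with integral $1$. Then $x\mapsto E[\Phi(X_T^x)]$ belongs to
$W^{1,1}(U)$, and for almost every $x\in U$,
\begin{multline}\label{BEL}
\frac{\partial}{\partial x}E[\Phi(X^x_T)]\\
=C_H\,E\Big[\Phi(X^x_T)\int_0^Tu^{-H-\frac12}\int_u^Ta(s-u)(s-u)^{\frac12-H}
s^{H-\frac12}\Big(\frac{\partial}{\partial x}X^x_{s-u}\Big)^*dB_s\,du\Big]^* .
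\end{multline}
\end{theorem}

\begin{remark}
As in \cite[Remark 7]{ACHP}, the derivative of $X$ in (\ref{BEL}) is the
predictable Sobolev derivative, supplied here by Theorem \ref{Strong}. A drift
satisfying (\ref{old}) has a bounded Borel representative, and by (\ref{rate})
the solution does not depend on which one is chosen. Hence Theorem
\ref{Bismut} contains \cite[Theorem 6]{ACHP}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Bismut}]
Put $\pi_n^x=\Pi(\partial_xX^{n,x})$ and $\pi^x=\Pi(\partial_xX^x)$. By
(\ref{Pi}), $\Pi$ acts as a bounded linear operator from $\cL$ to
$L^2(\Omega\times U)$. So Theorem \ref{Strong} implies that $\pi_n\to\pi$ weakly
in $L^2(\Omega\times U)$.

Let $\varphi\in C_c^\infty(U)$, and suppose first that
$\Phi\in C_c^\infty(\R^d)$. By Lemma \ref{Smooth},
\[
-\int_UE[\Phi(X_T^{n,x})]\,\nabla\varphi(x)\,dx
=\int_UE[\Phi(X^{n,x}_T)\,\pi^x_n]\,\varphi(x)\,dx .
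\]
In $L^2(\Omega\times U)$, the sequence $\Phi(X^n_T)$ converges strongly and
$\pi_n$ converges weakly. Therefore
\begin{equation}\label{weak}
-\int_UE[\Phi(X_T^x)]\,\nabla\varphi(x)\,dx
=\int_UE[\Phi(X^x_T)\,\pi^x]\,\varphi(x)\,dx .
\end{equation}

Next, let $\nu$ be the image of $\mu\times dx$ on $\Omega\times U$ under $X_T$.
It is a finite Borel measure on $\R^d$, and the hypothesis on $\Phi$ says
exactly that $\Phi\in L^2(\nu)$. By the Cauchy-Schwarz inequality, both sides of
(\ref{weak}) are continuous in $\Phi\in L^2(\nu)$, and both expectations are
integrable over $U$. Since $C_c^\infty(\R^d)$ is dense in $L^2(\nu)$,
(\ref{weak}) holds for every such $\Phi$. Thus $E[\Phi(X^x_T)]$ has the weak
gradient $E[\Phi(X^x_T)\pi^x]$.

Finally, the substitution $r=s-u$ in the definition of $\cR$ gives
\[
\pi^x=C_H\int_0^T\int_0^su^{\alpha-1}\,a(s-u)\Big(\frac{s-u}{s}\Big)^{\alpha}
(\partial_xX^x_{s-u})^*\,du\,dB_s .
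\]
The measure $u^{\alpha-1}du$ is finite on $[0,T]$. For almost every $x$, the
rest of the integrand is bounded in $L^2(ds\times\mu)$, uniformly in $u$. The
stochastic Fubini theorem \cite[Chapter IV, Theorem 65]{P} therefore allows us
to exchange the two integrals. As $\alpha=\frac12-H$, this is (\ref{BEL}).
\end{proof}

\section{Application: Rough volatility with regime switching}

Let $d=1$, and model a volatility by $\sigma^x_t=f(X^x_t)$, where $f$ is a
positive Borel function and
\[
dX^x_t=\big(\beta_11_{\{X^x_t>\ell\}}+\beta_21_{\{X^x_t\le\ell\}}\big)dt+dB^H_t,
\qquad X_0^x=x,
\]
with constants $\beta_1,\beta_2$ and a threshold $\ell$. Unless it vanishes,
this drift is not integrable, so it does not satisfy (\ref{old}). Theorem
\ref{Bismut} applies to it for every $H<\frac12$. For the digital claim that
pays $1$ when $\sigma^x_T>K$, the choice $a=1/T$ gives, for almost every $x$,
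\[
\frac{\partial}{\partial x}\mu(\sigma^x_T>K)
=\frac1T\,E\Big[1_{\{\sigma^x_T>K\}}\int_0^T\cR(\partial_xX^x)(s)\,dB_s\Big].
\]

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Girsanov}]
(i) Since $(r/s)^\alpha\le1$ for $r\le s$, we have
$|\cR v(s)|\le C_H\int_0^s(s-r)^{\alpha-1}|v_r|\,dr$. Boundedness on $L^2$ and
$L^\infty$ follows from Young's convolution inequality. For
$v=1_{(\theta,\theta+\delta]}$, the last integral equals
$\alpha^{-1}\big((s-\theta)_+^\alpha-(s-\theta-\delta)_+^\alpha\big)$. By scaling,
\[
\|\cR v\|^2_{L^2}\le C\delta^{2\alpha+1}\int_0^\infty
\big(u^\alpha-(u-1)_+^\alpha\big)^2du .
\]
The integral is finite because $\alpha<\frac12$, and $2\alpha+1=2-2H$.

(ii) Recall that
$\int_r^u(u-s)^{-\alpha}(s-r)^{\alpha-1}ds=\Gamma(\alpha)\Gamma(1-\alpha)$ for
$r<u$. Together with (\ref{kernel}), this gives, for $0<r<t$,
\[
C_H\int_r^tK_H(t,s)\,s^{-\alpha}(s-r)^{\alpha-1}ds
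=t^{-\alpha}+\alpha\int_r^tu^{-\alpha-1}du=r^{-\alpha}.
\]
Hence $\int_0^tK_H(t,s)\cR v(s)\,ds=\int_0^tv_r\,dr$ by Fubini's theorem. The
process $\cR v$ is bounded and predictable. By Girsanov's theorem,
$\widetilde B=B-\int_0^\cdot\cR v(s)\,ds$ is a Brownian motion under the
probability measure $Z(v)\mu$. The claim follows, since
\[
\int_0^tK_H(t,s)\,d\widetilde B_s=B^H_t-\int_0^tv_r\,dr .
\]

(iii) Write $Y=x+\int_0^\cdot v_s\,ds+B^H$ and $Z=Z(-v)$. By (i),
$Z^{-1}=Z(v)\exp\|\cR v\|^2_{L^2}\le CZ(v)$, so $E[Z^{-1}]\le C$. The
Cauchy-Schwarz inequality and (ii) now give
\[
E[F(Y)]\le E[Z^{-1}]^{1/2}E[ZF(Y)^2]^{1/2}\le C\,E[F(x+B^H)^2]^{1/2}.\qedhere
\]
\end{proof}

\end{document}
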